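# Exact trade-off between power, efficiency and power fluctuations of a Brownian heat engine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We optimize the power, the efficiency and the long-time power fluctuations of a heat engine whose working medium is an over-damped particle in a log-harmonic potential. The optimization runs over all periodic protocols with a given mean trap stiffness, and it does not assume slow, fast or weak driving. Under an explicit condition on the parameters, we find the complete Pareto front of the three quantities. It is generated by cycles whose inverse stiffness is linear in time on each isotherm. The condition holds at all temperatures if the logarithmic term is repulsive enough, and in a finite range of temperature ratios whenever this term is present. For purely harmonic traps, in any dimension, we obtain in closed form the smallest fluctuation compatible with a given power. It is reached by rapid switching between two stiffnesses.

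## 1. Introduction

A colloidal particle in a modulated optical trap can be operated as a heat engine [1, 2]. The work delivered by such a small machine is random, so its quality is described by three numbers: the power, the efficiency and the size of the power fluctuations [3]. The first two were optimized by Schmiedl and Seifert [4]. Holubec [5] carried their analysis over to the log-harmonic potential and calculated the variance of the work. He compared the fluctuations for three particular protocols and left their minimization open.

Optimal mean values have since been obtained for multidimensional traps [6] and under constraints on the control parameters [7]. Less is known about the fluctuations. The trade-off relation for steady-state engines [8] does not hold for cyclic ones [9], and its counterpart for periodic driving [10] involves the response of the power to a change of the period. Geometric bounds require slow driving [11–13]. Away from the slow and fast limits, fluctuations have been optimized mainly numerically [14–16]. The closest study of this kind is that of Erdman *et al.* [15], who mapped the three-objective front of a quantum-dot engine by reinforcement learning and treated the two limits analytically. The closed-form fronts of Forão, Fiore and Berx [17] concern either a dragged trap or the mean power and dissipation of an engine. We know of no exact solution of the three-objective problem for a cyclic Brownian engine driven at arbitrary speed.

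Here we give such a solution for the engine of [5], in the parameter range (16) below. We prove global optimality among all cycles, whatever their period, shape and number of strokes. For the harmonic engine of [4], which lies outside this range, we find the exact front of power and fluctuations. Our formulation differs from [5] in two respects. We fix the mean stiffness, which measures the mean laser intensity, instead of the extreme widths of the distribution. We also measure fluctuations over many cycles, as in [8, 15], so that correlations between cycles [18] are included.

Section 2 describes the engine, and Section 3 expresses its performance through one dimensionless control function. The two optimization problems are solved in Section 4. Their consequences are discussed in Section 5.

## 2. Engine and its working cycle

We set the friction coefficient and the Boltzmann constant to one. The particle diffuses on $x\ge0$, with reflection at the origin, in the potential [5]

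$$
\mathcal V(x,t)=-g(t)\log x+\tfrac12k(t)x^2,\qquad g(t)=(2\nu+1)T(t),\qquad \nu>-1. \tag{1}
$$

A *cycle* is any pair $k(t)$, $T(t)$ with a common period $t_{\rm p}$ such that $k$ is piecewise continuously differentiable with $\inf k>0$, and $T$ switches finitely often between $T_+>T_->0$. Jumps of $k$ are allowed at any time. We write $\Delta X=X_+-X_-$, $\eta_{\rm C}=\Delta T/T_+$ and

$$
c=\nu+1,\qquad \varepsilon=\frac1{2c},\qquad \chi=1-\varepsilon,\qquad \Omega=\frac{(2\nu+1)^2}{\nu+2}. \tag{2}
$$

The squared position obeys the Itô equation $d(x^2)=(4cT-2kx^2)\,dt+\sqrt{8Tx^2}\,d\mathcal W_t$, where $\mathcal W$ is a Wiener process. In the periodic state, the width $f=\langle x^2\rangle/4c$ is therefore the positive periodic solution of $\dot f=T-2kf$. Define

$$
y=\frac{x^2}{4f},\qquad d\tau=\frac Tf\,dt,\qquad u=\frac{\dot f}{T}=1-\frac{2kf}{T}. \tag{3}
$$

Then $dy=(c-y)\,d\tau+\sqrt{2y}\,d\mathcal W_\tau$, whatever the driving. This is the Laguerre diffusion, with stationary density $y^{c-1}e^{-y}/\Gamma(c)$. Its generator has eigenvalues $-n$, and the corresponding eigenfunctions $\ell_n\propto(-1)^nL_n^{(\nu)}$ form an orthonormal basis [19]. Hence

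$$
\langle \ell_n(y_\tau)\,\ell_m(y_{\tau'})\rangle=\delta_{nm}e^{-n|\tau-\tau'|},\qquad \ell_1=\frac{y-c}{\sqrt c}. \tag{4}
$$

An overline denotes the average over one period $\tau_{\rm p}$ of the time $\tau$. Since $d\log f=u\,d\tau=d\tau-2k\,dt$ and $f$ is periodic,

$$
\overline u=0,\qquad \tau_{\rm p}=2k_{\rm m}t_{\rm p},\qquad k_{\rm m}\equiv\frac1{t_{\rm p}}\int_0^{t_{\rm p}}k\,dt. \tag{5}
$$

## 3. Thermodynamic quantities

### 3.1. Mean values

The mean absorbed heat is $dQ=\tfrac12k\,d\langle x^2\rangle-g\,d\langle\log x\rangle=cTu(\varepsilon-u)\,d\tau$. By (5), the power $P=\oint dQ/t_{\rm p}$ and the entropy production rate $\sigma=-t_{\rm p}^{-1}\oint dQ/T$ are

$$
P=2ck_{\rm m}\,p,\quad p=\overline{Tu(\varepsilon-u)},\qquad\quad \sigma=2ck_{\rm m}\,s,\quad s=\overline{u^2}. \tag{6}
$$

The efficiency is the work divided by the net heat taken from the hot bath. It equals $\eta=\eta_{\rm C}\,p/(p+T_-s)$.

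### 3.2. Fluctuations of work and power

The random output work is $w(t)=\int_0^t(\log x\,dg-\tfrac12x^2dk)$. We measure the power fluctuations by

$$
D=\lim_{t\to\infty}\frac{{\rm Var}\,w(t)}{t}\equiv4ck_{\rm m}\,v. \tag{7}
$$

Integral formulas for the variance can be found in [5, 20]. We need a form adapted to optimization. Let

$$
F=Tu(1-u),\qquad B=T[(1-u)^2-\chi],\qquad (E_n^{\pm}h)(\tau)=n\int_0^\infty e^{-n\tau'}h(\tau\pm\tau')\,d\tau'. \tag{8}
$$

The Rodrigues formula gives $\langle y^aL_n^{(\nu)}\rangle=\Gamma(c+a)(-a)_n/[n!\,\Gamma(c)]$, where $(\cdot)_n$ is the rising factorial. Differentiating at $a=0$ and using $\langle (L_n^{(\nu)})^2\rangle=(c)_n/n!$, we obtain

$$
\log y-\langle\log y\rangle=\sum_{n\ge1}b_n\ell_n(y),\qquad b_n=\frac1n\sqrt{\frac{n!}{(c)_n}}.
$$

Up to a deterministic term, $w=\int(c\chi\log y\,dT-2fy\,dk)$. Moreover, $2f\,dk=d[T(1-u)]-F\,d\tau$. Thus $w-\langle w\rangle=\sum_n\int\ell_n(y_\tau)\,dm_n(\tau)$, with

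$$
dm_1=\sqrt c\,[F\,d\tau-d(F+B)],\qquad dm_n=c\chi b_n\,dT\quad(n\ge2).
$$

By (4), the variance is $\sum_n\iint e^{-n|\tau-\tau'|}dm_n(\tau)\,dm_n(\tau')$. Insert

$$
e^{-n|\tau-\tau'|}=2n\int_{-\infty}^{\min(\tau,\tau')}e^{-n(\tau-\tau_0)}e^{-n(\tau'-\tau_0)}\,d\tau_0 .
$$

Per unit of $\tau$, the $n$th term then tends to $2n$ times the mean square of the periodic function $\int_{\tau_0}^\infty e^{-n(\tau-\tau_0)}dm_n(\tau)$. The limit commutes with the sum, because the terms are bounded by a constant times $b_n^2$ and $\sum b_n^2={\rm Var}\log y<\infty$. An integration by parts gives

$$
v=\overline{A^2}+c\chi^2\sum_{n\ge2}nb_n^2\,\overline{(T-E_n^+T)^2},\qquad A=F+B-E_1^+B. \tag{9}
$$

The operators $1-E_n^\pm$ multiply the squared Fourier amplitude at frequency $\omega$ by $\omega^2/(n^2+\omega^2)$. For $n=2$ this factor is at least a quarter of its value for $n=1$. Keeping only $n=2$ in the sum, and using $b_2^2=1/[2c(c+1)]$ and $\chi=(2\nu+1)\varepsilon$, we find

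$$
v\ge\overline{A^2}+\tfrac14\Omega\varepsilon^2\,\overline{(T-E_1^-T)^2}. \tag{10}
$$

## 4. External driving

The rescaling $k(t)\to ak(at)$, $T(t)\to T(at)$ multiplies $k_{\rm m}$, $P$, $\sigma$ and $D$ by $a$ and leaves $p$, $s$ and $v$ unchanged. At given $k_{\rm m}$, the task is therefore to make $p$ large and $s$ and $v$ small. We first construct candidate cycles and then show that no other cycle does better.

### 4.1. Fractional driving

Let $u$ equal a constant $u_+\in(0,1)$ on the hot isotherm and a constant $u_-<0$ on the cold one. Put $r_\pm=1-u_\pm$. The width grows linearly in $t$ from $f_0$ to $f_1$ and then returns linearly. The isotherms last $t_\pm=(f_1-f_0)/(T_\pm|u_\pm|)$, and

$$
k(t)=\begin{cases}\dfrac{T_+r_+}{2(f_0+T_+u_+t)}, & 0<t<t_+,\\[2ex] \dfrac{T_-r_-}{2[f_1+T_-u_-(t-t_+)]}, & t_+<t<t_++t_-.\end{cases} \tag{11}
$$

This is the functional form used in [5] as a trial protocol, under the name of fractional driving. Here $k$ jumps when the baths are exchanged.

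In the time $\tau$ the isotherms last $\tau_\pm=\log(f_1/f_0)/|u_\pm|$. Their weights are $\alpha_\pm=|u_\mp|/(u_++|u_-|)$. For every ratio $f_1/f_0$ we have $p=p^*$ and $s=s^*$, where

$$
p^*=\sum_\pm\alpha_\pm T_\pm u_\pm(\varepsilon-u_\pm),\qquad s^*=u_+|u_-|,\qquad v^*\equiv\sum_\pm\alpha_\pm F_\pm^2, \tag{12}
$$

and $F_\pm=T_\pm u_\pm r_\pm$.

To evaluate $v$, let $z$ be the indicator of the hot isotherm and let $h_n=z-E_n^+z=-(E_n^+z)'/n$. Then $\oint h_n\,d\tau=0$ and $n\oint h_n^2\,d\tau=n\oint zh_n\,d\tau=H_n$, where

$$
H_n=\frac{(1-e^{-n\tau_+})(1-e^{-n\tau_-})}{1-e^{-n\tau_{\rm p}}}\le1
$$

is the decrease of $E_n^+z$ along the hot isotherm. Since $A=F+\Delta B\,h_1$, Eq. (9) becomes

$$
v=v^*+\frac1{\tau_{\rm p}}\Big[\Delta B(\Delta B+2\Delta F)H_1+c\chi^2\Delta T^2\sum_{n\ge2}b_n^2H_n\Big]. \tag{13}
$$

Hence $v\to v^*$ as $f_1/f_0\to\infty$.

### 4.2. Joint optimum of power, efficiency and fluctuations

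For weights $\lambda,\mu\ge0$, define

$$
L_\pm(u)=T_\pm u(\varepsilon-u)-\lambda T_\pm^2u^2(1-u)^2-\mu u^2-\kappa u. \tag{14}
$$

We determine $u_\pm$, the multiplier $\kappa$ and the number $J(\lambda,\mu)$ from the algebraic conditions

$$
L_\pm'(u_\pm)=0,\qquad L_+(u_+)=L_-(u_-)=J,\qquad u_-<0<u_+\le\tfrac15 . \tag{15}
$$

**Result 1.** *Assume that*

$$
\eta_{\rm C}\,\max\{1,\;5\varepsilon-4\}\le\frac{(2\nu+1)^2}{\nu+2}. \tag{16}
$$

*Then (15) has a unique solution for all $\lambda,\mu\ge0$, and every cycle obeys*

$$
p-\lambda v-\mu s\le J(\lambda,\mu). \tag{17}
$$

*The driving (11) saturates this bound as $f_1/f_0\to\infty$. The corresponding triples (12) form the complete Pareto front: for each cycle with $p>0$, one of them has $p^*\ge p$, $s^*\le s$ and $v^*\le v$, and none of them can be improved by a cycle or by a limit of cycles.*

For $\nu\ge1/4$, condition (16) holds at all temperatures. For any other $\nu\ne-1/2$ it holds on an interval of temperature ratios, for example $T_+\le2T_-$ if $\nu=0$. Conditions (15) are linear in $\kappa$, $\lambda$ and $\mu$. The front is thus the part of the explicit surface (12) on which they have a solution with $\lambda,\mu\ge0$.

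The proof has four steps. We use units with $T_+=1$, so that $\Delta T=\eta_{\rm C}$, and we put $\delta=\varepsilon\eta_{\rm C}$.

*Step 1: solution of (15).* Condition (16) implies $\delta\le2/5$:

- For $\nu\ge\frac14$, we have $\varepsilon\le\frac25$.
- For $-\frac12<\nu\le\frac14$, we have $\delta\le\varepsilon\Omega=\frac{2\nu+1}{2\nu+2}\cdot\frac{2\nu+1}{\nu+2}\le\frac35\cdot\frac23$.
- For $\nu<-\frac12$, we have $\Omega\le|2\nu+1|=(\varepsilon-1)/\varepsilon$, so $\delta\le(\varepsilon-1)/(5\varepsilon-4)<\frac15$.

For $u\le1/5$, the second derivative $L_\pm''=-2(T_\pm+\mu)-2\lambda T_\pm^2(1-6u+6u^2)$ is negative. The signs required in (15) then force $\kappa$ to lie between $\varepsilon T_-$ and $\varepsilon$. For $\kappa\in[\varepsilon T_-,\varepsilon]$ we have $L_-'(0)\le0\le L_+'(0)$ and $L_+'(1/5)\le\delta-2/5\le0$. So there are unique stationary points $u_-\le0\le u_+\le1/5$.

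The difference $L_+(u_+)-L_-(u_-)$ is positive at $\kappa=\varepsilon T_-$ and negative at $\kappa=\varepsilon$. Its derivative with respect to $\kappa$ is $u_--u_+<0$. Hence (15) has a unique solution, which is smooth in $(\lambda,\mu)$ and has $J>0$. Now average $J=L_\pm(u_\pm)$ and $dJ=-F_\pm^2\,d\lambda-u_\pm^2\,d\mu-u_\pm\,d\kappa$ with the weights $\alpha_\pm$. This eliminates $\kappa$ and gives

$$
J=p^*-\lambda v^*-\mu s^*,\qquad \partial_\lambda J=-v^*,\qquad\partial_\mu J=-s^*. \tag{18}
$$

Put $\phi_\pm=2\lambda F_\pm$, so that $\phi_-\le0\le\phi_+$. The function $L_\pm(u)+\lambda[T_\pm u(1-u)-F_\pm]^2$ is quadratic in $u$, with value $J$ and zero slope at $u_\pm$. Therefore, for all real $u$,

$$
T_\pm u(\varepsilon-u)-\mu u^2-\kappa u-\phi_\pm T_\pm u(1-u)+\lambda F_\pm^2=J-[(1-\phi_\pm)T_\pm+\mu](u-u_\pm)^2. \tag{19}
$$

Comparing the linear terms, and then setting $u=0$ and $u=1$, we get

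$$
\varepsilon T_\pm-\kappa=2(T_\pm+\mu)u_\pm+\phi_\pm T_\pm(1-2u_\pm), \tag{20}
$$

$$
J=\lambda F_\pm^2+[(1-\phi_\pm)T_\pm+\mu]u_\pm^2, \tag{21}
$$

$$
(1-\phi_\pm)T_\pm r_\pm^2=J+\mu+\kappa+\chi T_\pm-\lambda F_\pm^2-\mu r_\pm^2. \tag{22}
$$

*Step 2: an algebraic inequality.* We show that $\phi_+<1$ and that

$$
\frac{\lambda(F_+^2-F_-^2)-\chi\eta_{\rm C}\,\psi}{1-\psi}\le C\equiv\frac{\Omega\delta^2}{8\Delta F}\qquad\text{for all }\psi\in[\phi_-,\phi_+]. \tag{23}
$$

Subtracting the two equations (20) and dropping non-negative terms gives

$$
\delta\ge2u_++2T_-|u_-|+\phi_+(1-2u_+). \tag{24}
$$

In particular, $\phi_+\le\delta\le2/5$. Also $F_+\le4/25$, because $u_+\le1/5$.

Next, $T_-u_-^2-u_+^2\le\tfrac12\phi_+u_+(1-3u_+)$. If $|u_-|\le u_+$, the left side is negative and the right side is not. Otherwise the inequality follows from (21), which gives

$$
(T_-+\mu)u_-^2\le J=\tfrac12\phi_+u_+(1-u_+)+(1-\phi_++\mu)u_+^2 .
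$$

Since $\Delta F=u_++T_-|u_-|+T_-u_-^2-u_+^2$, Eq. (24) yields $\delta\ge2\Delta F+\phi_+(1-3F_+)$. With $\rho=|F_-|/F_+$, it follows that

$$
F_+\le\frac{\delta}{2(1+\rho)},\qquad 8\Delta F\,\phi_+(1-3F_+)\le\delta^2. \tag{25}
$$

If $\varepsilon\le1$, then $\rho\le1$. Indeed, suppose that $\rho>1$. Then (21) gives $(T_-+\mu)u_-^2\le(1+\mu)u_+^2$. Hence $T_-u_-^2\le u_+^2$ and $u_+^2-T_-^2u_-^2\ge\eta_{\rm C}u_+^2$. Divide by $u_++T_-|u_-|$, which is at most $\eta_{\rm C}/2$ by (24). The result is $u_+-T_-|u_-|\ge2u_+^2\ge u_+^2+T_-u_-^2$. This says that $F_+\ge|F_-|$, a contradiction.

The left side of (23) is monotonic in $\psi$. At $\psi=\phi_\pm$ it equals $\phi_+Z_\pm$, where

$$
Z_+=\frac{\frac12F_+(1-\rho^2)-(\eta_{\rm C}-\delta)}{1-\phi_+},\qquad Z_-=\frac{\frac12F_+(1-\rho^2)+\rho(\eta_{\rm C}-\delta)}{1+\rho\phi_+}.
$$

By (25), it suffices to prove $Z_\pm\le\Omega(1-3F_+)$.

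Consider first $Z_+$, and also $Z_-$ when $\varepsilon>1$. The numerator is at most $\delta/4+\max\{0,\delta-\eta_{\rm C}\}$, which is at most $\Omega/4$ by (16). The denominator is at least $3/5$. So the ratio is at most $\frac5{12}\Omega<\frac{13}{25}\Omega\le\Omega(1-3F_+)$.

It remains to treat $Z_-$ when $\varepsilon\le1$. Its denominator is at least one and $\Omega\ge\eta_{\rm C}$, so it is enough to bound its numerator by $\eta_{\rm C}(1-3F_+)$. By (25) and $\rho\le1$, this follows from

$$
\frac{\delta(1-\rho)}4+\frac{3\eta_{\rm C}\delta}{2(1+\rho)}\le(1-\rho)\eta_{\rm C}+\rho\delta .
$$

The left side is convex in $\rho$ and the right side is linear. The inequality holds at $\rho=0$ because $\delta\le\min\{\eta_{\rm C},2/5\}$, and at $\rho=1$ because $\eta_{\rm C}<1$. This proves (23).

*Step 3: the bound for an arbitrary cycle.* For $\lambda=0$, Eq. (17) follows by averaging (19) and using $\overline u=0$. Let $\lambda>0$.

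Define $\phi(\tau)=\phi_\pm$ whenever $T(\tau)=T_\pm$, and put $\psi=E_1^-\phi$. The function $\psi$ is continuous and periodic, takes values in $[\phi_-,\phi_+]$, and obeys $\psi'=\phi-\psi$. Thus $\psi'\ge0$ at the hot temperature and $\psi'\le0$ at the cold one.

The operator $E_1^-$ is the adjoint of $E_1^+$, so $\overline{\phi A}=\overline{\phi F+\psi'B}$. Moreover, $\lambda A^2\ge\phi A-\phi^2/4\lambda$ and $T-E_1^-T=\psi'\Delta T/\Delta\phi$. Inequality (10) therefore gives

$$
\lambda v\ge\overline{\phi F-\phi^2/4\lambda+\psi'B+C\psi'^2/\Delta\phi}.
$$

Combine this with (6), (19) and $\overline u=0$. Writing $\xi=u(\tau)-u_\pm$ when $T=T_\pm$, we obtain $p-\lambda v-\mu s\le J+\overline I$, where

$$
I=-T_\pm\big[(1-\phi_\pm)\xi^2+\psi'(r_\pm-\xi)^2\big]-\mu\xi^2+\chi T_\pm\psi'-\frac{C\psi'^2}{\Delta\phi}.
$$

The square bracket is a quadratic in $\xi$ with leading coefficient $1-\psi>0$. Its minimum is $(1-\phi_\pm)\psi'r_\pm^2/(1-\psi)$. Hence $I\le\psi'R_\pm(\psi)$, where

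$$
R_\pm(\psi)=\chi T_\pm-\frac{(1-\phi_\pm)T_\pm r_\pm^2}{1-\psi}-C\,\frac{\phi_\pm-\psi}{\Delta\phi}.
$$

Using (22), $r_-^2>r_+^2$ and (23), we find

$$
R_+(\psi)-R_-(\psi)\le\frac{\lambda(F_+^2-F_-^2)-\chi\eta_{\rm C}\,\psi}{1-\psi}-C\le0 .
$$

Because $\psi'\ge0$ at the hot temperature, $I\le\psi'R_-(\psi)$ throughout the cycle. The right side is the derivative of a periodic function, so $\overline I\le0$. This proves (17). Its saturation follows from (13) and (18).

*Step 4: the front.* Take a cycle with $p>0$. By (6), it has $s>0$ and uses both baths. By (10), it has $v>0$. The function

$$
\Phi(\lambda,\mu)=J(\lambda,\mu)-p+\lambda v+\mu s=p^*-p+\lambda(v-v^*)+\mu(s-s^*)
$$

is non-negative by (17), and it diverges at infinity because $J>0$. It therefore has a minimum in the quadrant $\lambda,\mu\ge0$. By (18), at the minimum we have $v\ge v^*$, $s\ge s^*$ and $\lambda(v-v^*)=\mu(s-s^*)=0$. Then $\Phi\ge0$ gives $p^*\ge p$.

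Conversely, suppose that a cycle or a limit of cycles has $p\ge p^*$, $s\le s^*$ and $v\le v^*$ for some $(\lambda,\mu)$. Then $\Phi\le0$ at this point, which is therefore a minimum of $\Phi$. The same conditions force $(p,s,v)=(p^*,s^*,v^*)$. This completes the proof of Result 1.

### 4.3. Minimum power fluctuation in harmonic traps

For $\nu=-1/2$ the second term of (10) vanishes, and a different argument is needed. It applies to a larger class of engines.

Let $\mathcal V=\frac12\mathbf x^{\sf T}K(t)\mathbf x$ with $\mathbf x\in\mathbb R^N$. The matrix $K$ is symmetric, uniformly positive definite, periodic and piecewise continuously differentiable. Its values at different times need not commute. The temperature may be any piecewise continuous function with the same period and with values in $[T_-,T_+]$.

Let $[\,\cdot\,]_t$ denote the average over a period in the time $t$. Put $k_{\rm m}=[{\rm tr}\,K]_t$, $p=P/k_{\rm m}$ and $v=D/2k_{\rm m}$. For $N=1$, these definitions agree with (6) and (7) at $\nu=-1/2$.

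**Result 2.** *Let $p_{1,2}=(\sqrt{T_+}\mp\sqrt{T_-})^2/4$. Every such engine with $p>0$ obeys $p\le p_1$ and*

$$
\sqrt{v}\;\ge\;\frac{\Delta T}4-\sqrt{(p_1-p)(p_2-p)}. \tag{26}
$$

*For each $p\in(0,p_1]$, equality is reached by a piecewise-constant driving in the limit $t_{\rm p}\to0$.*

To prove this, let $U(t',t)$ be the propagator of $\dot{\mathbf x}=-K\mathbf x$, and define

$$
G(t)=2\int_t^\infty U(t',t)^{\sf T}K(t')^2\,U(t',t)\,dt',\qquad M=K-G,\qquad \Sigma=\langle\mathbf x\mathbf x^{\sf T}\rangle.
$$

The matrices $G$ and $\Sigma$ are positive definite, continuous and periodic. They obey $\dot G=KG+GK-2K^2$ and $\dot\Sigma=2T\mathbb 1-K\Sigma-\Sigma K$. In the Itô formula for $\frac12\mathbf x^{\sf T}M\mathbf x$, the term containing $\dot G$ cancels the drift term. What remains is

$$
dw=T\,{\rm tr}M\,dt+\sqrt{2T}\,\mathbf x^{\sf T}M\,d\boldsymbol{\mathcal W}-d\big(\tfrac12\mathbf x^{\sf T}M\mathbf x\big).
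$$

The last term integrates to a quantity of bounded mean and variance. By the Itô isometry,

$$
P=[T\,{\rm tr}M]_t,\qquad D=2[T\,{\rm tr}(\Sigma M^2)]_t. \tag{27}
$$

The time derivatives of $\log\det\Sigma$ and $\log\det G$ average to zero. This gives

$$
[T\,{\rm tr}\,\Sigma^{-1}]_t=k_{\rm m},\qquad [{\rm tr}(G^{-1}M^2)]_t=-[{\rm tr}M]_t. \tag{28}
$$

Split $M=M_+-M_-$ into its positive and negative parts, so that $|M|=M_++M_-$. Define

$$
m_\pm=[{\rm tr}M_\pm]_t/k_{\rm m},\qquad q_\pm=[T\,{\rm tr}M_\pm]_t/k_{\rm m},\qquad q=q_++q_-.
$$

Then $p=q_+-q_-$. For any positive definite $X$, the Cauchy–Schwarz inequality gives $({\rm tr}|M|)^2\le{\rm tr}(XM^2)\,{\rm tr}X^{-1}$. We use this with $X=\Sigma$ and with $X=G^{-1}$, and apply the Cauchy–Schwarz inequality once more to the time averages. With (27) and (28), the results are

$$
q^2\le v,\qquad (m_++m_-)^2\le(m_--m_+)(1+m_--m_+). \tag{29}
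$$

The second inequality reads $4m_+m_-\le m_--m_+$. If $p>0$, then $m_+>0$ and hence $m_->0$. Since $q_+\le T_+m_+$ and $q_-\ge T_-m_-$,

$$
\frac{T_+}{q_+}-\frac{T_-}{q_-}\ge\frac1{m_+}-\frac1{m_-}\ge4. \tag{30}
$$

Substituting $q_\pm=(q\pm p)/2$ turns (30) into $(q-\Delta T/4)^2\le(p_1-p)(p_2-p)$. Inequality (30) also gives $p<q_+<T_+/4<p_2$. Therefore $p\le p_1$, and (26) follows from $\sqrt v\ge q$.

To reach the bound, take $N=1$, or $N$ identical copies. Hold $k=k_0(1\pm\zeta)$ at the temperature $T_\pm$ for the time $t_{\rm p}(1\mp\zeta)/2$. Then $k_{\rm m}=k_0(1-\zeta^2)$. As $t_{\rm p}\to0$, we have $G\to[k^2]_t/k_{\rm m}=k_0$ and $\Sigma\to[T]_t/k_{\rm m}$ uniformly. Thus $M\to\pm k_0\zeta$, and

$$
q_\pm\to\frac{\zeta T_\pm}{2(1\pm\zeta)},\qquad \sqrt v\to q_++q_-. \tag{31}
$$

These values satisfy $T_+/q_+-T_-/q_-=4$. Let $\zeta$ increase from $0$ to $\zeta_1=(\sqrt{T_+}-\sqrt{T_-})/(\sqrt{T_+}+\sqrt{T_-})$. Then $q$ increases from $0$ to $\Delta T/4$, and $p$ runs from $0$ to $p_1$. The whole curve (26) is traced out, which completes the proof.

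## 5. Performance of the engine

At $\lambda=\mu=0$, conditions (15) give $u_\pm=\frac\varepsilon2\big(1-\sqrt{T_\mp/T_\pm}\big)$. The maximum power and the corresponding efficiency are

$$
P_{\max}=\frac{k_{\rm m}\big(\sqrt{T_+}-\sqrt{T_-}\big)^2}{8(\nu+1)},\qquad\eta=1-\sqrt{T_-/T_+}. \tag{32}
$$

The Curzon–Ahlborn efficiency [21] is expected here, since fixing $k_{\rm m}$ amounts to fixing a mean thermal conductance. The value $2\eta_{\rm C}/(4-\eta_{\rm C})$ of [4, 5] belongs to the different constraint of fixed widths. The new information concerns the fluctuations. Under (16), Result 1 and Eq. (12) show that every cycle working at maximum power obeys the sharp bound

$$
\frac{D}{P_{\max}}\ge2\sqrt{T_+T_-}+2\Big(1-\frac\varepsilon2\Big)^2\big(\sqrt{T_+}-\sqrt{T_-}\big)^2. \tag{33}
$$

At $\varepsilon=1$ the right side equals $(\sqrt{T_+}+\sqrt{T_-})^2/2$. The independently derived bound (26) gives the same value at $p=p_1$.

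Steady-state engines obey $D\sigma/2P^2\ge1$ [8]. In our variables this ratio is $vs/p^2$. For $\lambda=0$ and $\mu\to\infty$ we have $u_\pm\simeq\pm\varepsilon\Delta T/4\mu$, so the ratio vanishes on the front as $\mu^{-2}$. That cyclic engines can break the steady-state bound is known [9]. Inequality (17) is its sharp replacement for the present engine.

Among the three protocols compared in [5], the piecewise-constant one had the smallest relative fluctuation. Result 2 shows that, in a harmonic trap and in the limit of rapid switching, this form is exactly optimal at given $P$ and $k_{\rm m}$. Its efficiency $2\zeta/(1+\zeta)$, however, never exceeds the Curzon–Ahlborn value. Under (16), the optimum moves to the opposite limit of long isotherms. The reason is the sum in (9): each exchange of the baths adds noise through the logarithmic term.

Finally, Result 1 cannot hold without some restriction near $\nu=-1/2$. For the triples (12) at $\varepsilon=1$, put $q_\pm=\alpha_\pm|F_\pm|$. Then $p^*=q_+-q_-$, $v^*\ge(q_++q_-)^2$ and

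$$
\frac{T_+}{q_+}-\frac{T_-}{q_-}=\frac{(u_+r_-+|u_-|r_+)^2}{u_+r_-\,|u_-|r_+}\ge4 .
$$

Equality in (26) requires both $F_+=|F_-|$ and $u_+/r_+=|u_-|/r_-$. These conditions force the common ratio to be $\zeta_1$, and hence $p^*=p_1$.

Now fix $p\in(0,p_1)$. The pairs $(u_+,u_-)$ with $p^*\ge p$ form a compact set. The right side of (26) increases strictly with $p$, so on this set $\sqrt{v^*}$ stays a finite distance above its value at $p$. A sufficiently rapid piecewise-constant cycle is therefore dominated by none of the triples (12). For this fixed cycle, (6) and (9) are continuous in $\nu$, so the same is true for all $\nu$ close enough to $-1/2$.

## 6. Conclusion and outlook

We have solved the fluctuation minimization problem raised in [5], formulated for the long-time variance at a given mean stiffness, in two settings. Under condition (16), the complete front of power, efficiency and fluctuations is given by (12) and (15), and it is generated by the fractional driving (11). For harmonic traps of any dimension, the front of power and fluctuations is (26). Neither couplings between coordinates nor intermediate temperatures improve the latter.

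Both optima are in general limits, of a large compression ratio in the first case and of a short period in the second. Equation (13) gives the exact cost of a finite compression ratio. If the stiffness is bounded by $k_{\max}$, then (17) implies $P-\lambda D/2-\mu\sigma\le2ck_{\max}J$, but we do not claim that this form is sharp. We have also not determined the three-objective front where (16) fails, which includes the harmonic trap. Section 5 shows that the optimal cycles must change character there, and locating this change remains open.
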